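\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}

\title[A Cauchy estimate for the weighted exponential QFT]{A Cauchy estimate for the stochastic quantization of the weighted exponential QFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kusuoka and Nagoji proved that the Fourier cutoff approximations to the stochastic quantization equation of the weighted exponential model on the two-dimensional torus converge almost surely in the $L^2$-regime, with charges of both signs allowed. We give a short, self-contained proof. Two integrations by parts control the distance between two approximations by the $H^{-1}$-distance between their Wick exponentials, and the Wick exponentials form an $L^2$-bounded martingale. The proof of convergence uses no compactness argument, no solution theory for the limit equation and no moment beyond the second.
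\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the equation
\begin{equation}\label{eq:sqe}
\partial_t\Phi_t=\frac12(\Delta-1)\Phi_t-\frac12\int_{[-\alpha_0,\alpha_0]}\alpha\exp^{\Diamond}(\alpha\Phi_t)\,\nu(d\alpha)+\dot W_t
\end{equation}
on $\Lambda\coloneqq(\mathbb R/2\pi\mathbb Z)^2$. Here $W$ is a cylindrical Brownian motion on $L^2(\Lambda)$, $\exp^\Diamond$ is the Wick exponential, and the charges $\alpha$ are weighted by a finite nonnegative Borel measure $\nu$ on $[-\alpha_0,\alpha_0]$. Equation \eqref{eq:sqe} is the Langevin dynamics of H\o egh-Krohn's weighted exponential model \cite{H71},
\[
\mu^{(\nu)}(d\phi)\propto\exp\left(-\int_{[-\alpha_0,\alpha_0]}\int_\Lambda\exp^\Diamond(\alpha\phi)(x)\,dx\,\nu(d\alpha)\right)\mu_0(d\phi),
\]
where $\mu_0$ is the centered Gaussian measure with covariance $(1-\Delta)^{-1}$.

The case of a single charge is treated in \cite{G20,HKK21,ORW21,HKK23}. There the drift has a fixed sign, so the remainder $Y$ in the Da Prato--Debussche decomposition $\Phi=X+Y$ of \cite{DPD03} satisfies a pointwise upper bound on $e^{\alpha Y}$. This bound is lost when both signs occur, as in the sinh-Gordon model $\nu=(\delta_\alpha+\delta_{-\alpha})/2$. That model was solved for $\alpha^2<8\pi/(3+2\sqrt2)$ in \cite[Remark 1.18]{ORW21}, and its elliptic counterpart for $\alpha^2<4\pi$ in \cite{BDV25}.

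For general $\nu$, Kusuoka and Nagoji \cite{KN25} proved almost sure convergence of the cutoff equations in the $L^2$-regime $\alpha_0^2<4\pi$. They bound the exponential of the remainder in $L^p([0,T];C(\Lambda))$, which requires moments of the Wick exponential of order proportional to $1/|\alpha|$. They then conclude from Schauder estimates, compact embeddings and uniqueness for the limit equation. Chevyrev and Hofstetter \cite{CH26} recently reached the whole range $\alpha_0^2<8\pi$ for mollified equations, and constructed a Markov process as well. Their proof develops a solution theory for equations driven by measures, with a Kato inequality, exponential Orlicz bounds, a separate treatment of small charges and compactness. It takes its Besov estimates of the Wick exponential from \cite{HKK23,ORW21}.

Our purpose is to prove the main theorem of \cite{KN25} by showing directly that the approximations form a Cauchy sequence. Fix any nondecreasing sequence of positive numbers $r_N\to\infty$. Let $P_N$ be the orthogonal projection onto the Fourier modes $l\in\mathbb Z^2$ with $|l|\le r_N$, and put
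\[
C_N\coloneqq\frac1{4\pi^2}\sum_{|l|\le r_N}\frac1{1+|l|^2}.
\]

\begin{thm}\label{thm1}
Assume $\alpha_0^2<4\pi$. Let $\eta\in H^1(\Lambda)\cap C(\Lambda)$, and let $\xi$ have law $\mu_0$ and be independent of $W$. For each $N$, the equation
\begin{equation}\label{eq:approx}
\begin{cases}
\partial_t\Phi^N_t=\frac12(\Delta-1)\Phi^N_t-\frac12\int_{[-\alpha_0,\alpha_0]}\alpha\exp\big(\alpha\Phi^N_t-\frac{\alpha^2}2C_N\big)\nu(d\alpha)+P_N\dot W_t,\\
\Phi^N_0=P_N\xi+\eta
\end{cases}
\end{equation}
has a unique global continuous mild solution. Almost surely, $\Phi^N$ converges as $N\to\infty$ to a process $\Phi$ in $C([0,T];H^{-\beta}(\Lambda))$ for all $T>0$ and $\beta>0$.
\end{thm}

\begin{rem}
Theorem 1.1 of \cite{KN25} is the case where $r_N=A^N$ with $A$ large, $\beta\in(\frac{\alpha_0^2}{4\pi},1)$ and $\eta\in H^{2-\beta}(\Lambda)$. Indeed $H^{2-\beta}(\Lambda)\subset H^1(\Lambda)\cap C(\Lambda)$ for $\beta<1$. Merging two sequences of cutoffs into one shows that $\Phi$ does not depend on $(r_N)$.
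\end{rem}

The proof rests on one inequality, Proposition \ref{prop:cauchy}. We test the difference of two cutoff equations against a bounded increasing function of the difference of their solutions, and split the exponential at the height $e^K$. The part above this height contributes $O(1/K)$, by the energy identity. The part below it is monotone and Lipschitz, and contributes at most a multiple of $e^K$ times the $H^{-1}$-distance between the two Wick exponentials.

\begin{rem}
The individual tools are known. That the energy identity makes a nonlinearity of the good sign uniformly integrable goes back to Strauss \cite{S70} and Brezis--Browder \cite{BB79}. For the present equation this is the entropy bound of \cite[Lemma 3.12]{CH26}, which is used there to pass to the limit in the nonlinearity. Energy estimates for one charge appear in \cite{ORW21}. Bounded monotone test functions belong to the $L^1$-theory of Brezis--Strauss \cite{BS73}, and give uniqueness for a fixed Wick exponential in \cite{HKK21,KN25}. The martingale approach to Wick exponentials is that of Kahane \cite{K85}; see \cite{DS11} for orthogonal projections. What we add is the comparison of two solutions driven by \emph{different} Wick exponentials, which makes the other steps of the earlier proofs unnecessary.
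\end{rem}

Although the limit equation plays no part in the proof of Theorem \ref{thm1}, the same ideas characterize the limit. Let $X$ be the Ornstein--Uhlenbeck process \eqref{eq:ou}, and let $\cX^\alpha=\exp^\Diamond(\alpha X)$ be the limit in Lemma \ref{lem:wick}.

\begin{thm}\label{thm2}
In the setting of Theorem \ref{thm1}, almost surely $Y\coloneqq\Phi-X$ belongs to $L^2([0,T];H^1(\Lambda))$ and is the unique solution, in the sense of Definition \ref{def:sol}, of
\begin{equation}\label{eq:limit}
\partial_tY_t=\frac12(\Delta-1)Y_t-\frac12\int_{[-\alpha_0,\alpha_0]}\alpha e^{\alpha Y_t}\cX^\alpha_t\,\nu(d\alpha),\qquad Y_0=\eta.
\end{equation}
\end{thm}

\begin{rem}
The uniqueness class in Theorem \ref{thm2} contains the one used in \cite{KN25}. We do not reprove the auxiliary bound $e^{\alpha_0|Y|}\in L^2([0,T];C(\Lambda))$ or the Dirichlet form result of that paper, nor do we treat the range $4\pi\le\alpha_0^2<8\pi$ of \cite{CH26}.
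\end{rem}

Section \ref{sec:pre} lists the classical linear facts that we use. Theorem \ref{thm1} is proved in Section \ref{sec:conv}, apart from a second moment computation that is carried out in Section \ref{sec:stoch}. Section \ref{sec:limit} contains the proof of Theorem \ref{thm2}.

\subsection{Notations}
\begin{itemize}
\item We drop $\Lambda$ from the names of function spaces. We set $\|f\|_{H^s}\coloneqq\|(1-\Delta)^{s/2}f\|_{L^2}$, so that $\|f\|_{H^1}^2=\|f\|_{L^2}^2+\|\nabla f\|_{L^2}^2$. The pairing of $H^{-1}$ with $H^1$ is $\langle\cdot,\cdot\rangle$.
\item Integrals in $\alpha$ run over $[-\alpha_0,\alpha_0]$, and $|\nu|$ is the total mass of $\nu$.
\item We write $Q_t\coloneqq[-\alpha_0,\alpha_0]\times[0,t]\times\Lambda$, and $\int_{Q_t}$ is the integral with respect to $\nu(d\alpha)\,ds\,dx$.
\item For fixed $T>0$, $\cH$ is the Hilbert space $L^2([-\alpha_0,\alpha_0]\times[0,T],\nu\otimes dt;H^{-1})$.
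\item For $K>0$ we write $e^r=f_K(r)+g_K(r)$, where $f_K(r)\coloneqq e^{\min(r,K)}$. The function $f_K$ is nondecreasing, bounded by $e^K$ and $e^K$-Lipschitz, while $g_K$ is nonnegative and vanishes for $r\le K$.
\end{itemize}

\section{Preliminaries}\label{sec:pre}
\subsection{Green function and heat equation}
The Green function of $1-\Delta$ and its truncation are
\[
G(x)\coloneqq\frac1{4\pi^2}\sum_{l\in\mathbb Z^2}\frac{e^{il\cdot x}}{1+|l|^2},\qquad G_N\coloneqq P_NG.
\]
Thus $C_N=G_N(0)$, and $\|f\|_{H^{-1}}^2=\iint G(x-y)f(x)f(y)\,dx\,dy$ for $f\in C(\Lambda)$. Since $G$ is the periodization of the Bessel kernel $\frac1{2\pi}K_0(|x|)$, there is a constant $C$ with
\begin{equation}\label{eq:green}
0\le G(x)\le\frac1{2\pi}\log\frac1{|x|}+C,\qquad x\in[-\pi,\pi]^2\setminus\{0\}.
\end{equation}
As $G\in H^s$ for all $s<1$, the Sobolev embedding gives $G_N\to G$ in $L^p$ for all $p<\infty$.

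If $u$ is the mild solution of $2\partial_tu+(1-\Delta)u=U$ with $u_0\in H^1$ and $U\in L^2([0,T]\times\Lambda)$, then $\partial_tu$ and $\Delta u$ belong to $L^2([0,T]\times\Lambda)$. To see this, square the equation for each Fourier coefficient and integrate in time. We may therefore multiply such an equation by a Lipschitz function of $u$ and integrate by parts.

\subsection{Ornstein--Uhlenbeck process and Wick exponentials}
Let
\begin{equation}\label{eq:ou}
X_t\coloneqq e^{\frac t2(\Delta-1)}\xi+\int_0^te^{\frac{t-s}2(\Delta-1)}dW_s.
\end{equation}
Its coordinates in the real Fourier basis are independent stationary Ornstein--Uhlenbeck processes, and $P_NX_t$ is a centered Gaussian field with covariance $G_N(x-y)$. Almost surely, $X\in C([0,T];H^{-\beta})$ for all $T,\beta>0$; see \cite[Chapter 5]{DZ14} or \cite[Proposition 3.1]{HKK23}. The continuous functions $t\mapsto\|X_t-P_NX_t\|_{H^{-\beta}}$ decrease to zero, so Dini's theorem gives
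\begin{equation}\label{eq:convX}
P_NX\to X\quad\text{in }C([0,T];H^{-\beta})\text{ almost surely.}
\end{equation}
The cutoff Wick exponential $\cX^N$ is the positive continuous function on $Q_T$ given by
\[
\cX^{\alpha,N}_t(x)\coloneqq\exp\Big(\alpha P_NX_t(x)-\frac{\alpha^2}2C_N\Big).
\]

\section{Convergence in the $L^2$-regime}\label{sec:conv}
A process $\Phi^N=P_NX+Y^N$ solves \eqref{eq:approx} if and only if $u=Y^N$ solves
\begin{equation}\label{eq:det}
2\partial_tu+(1-\Delta)u=-\int\alpha e^{\alpha u}m^\alpha\,\nu(d\alpha),\qquad u_0=\eta,
\end{equation}
with $m=\cX^N$. We need only the following fact about $\cX^N$, which is proved in Section \ref{sec:stoch}.

\begin{lemm}\label{lem:wick}
If $\alpha_0^2<4\pi$, then $\cX^N$ converges in $\cH$ almost surely. We denote the limit by $\cX=(\cX^\alpha_t)$.
\end{lemm}

The next three statements are deterministic. In them, $m=m^\alpha_t(x)$ and $n=n^\alpha_t(x)$ are arbitrary nonnegative continuous functions on $Q_T$. The first is the usual maximum principle argument.

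\begin{lemm}\label{lem:exist}
Equation \eqref{eq:det} has a unique mild solution $u\in C([0,T]\times\Lambda)$.
\end{lemm}
\begin{proof}
With $f_K(\alpha u)$ in place of $e^{\alpha u}$ the nonlinearity is globally Lipschitz, and Picard iteration gives a unique continuous solution $u$. Any two continuous solutions of \eqref{eq:det} solve this modified equation for large $K$, which proves uniqueness. Where $u\ge0$, the modified right-hand side is at most $c\coloneqq\alpha_0|\nu|\sup m$. Put $b_t\coloneqq\|\eta\|_{L^\infty}+ct/2$. Testing against $(u-b)_+$ gives $\frac d{dt}\|(u_t-b_t)_+\|_{L^2}^2\le0$, so $u\le b$. In the same way $u\ge-b$. Hence $u$ solves \eqref{eq:det} once $K>\alpha_0b_T$.
\end{proof}

\begin{lemm}\label{lem:energy}
Let $u$ solve \eqref{eq:det}, and let $B\ge\|\eta\|_{L^2}^2+\int_{Q_T}m$. Then, for every $K>0$,
\[
\sup_{t\le T}\|u_t\|_{L^2}^2\le B,\qquad\int_0^T\|u_t\|_{H^1}^2\,dt\le B,\qquad\int_{Q_T}e^{\alpha u}m\le B,\qquad\int_{Q_T}g_K(\alpha u)\,m\le\frac BK.
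\]
\end{lemm}
\begin{proof}
Multiply \eqref{eq:det} by $u$, integrate, and add $\int_{Q_t}m$ to both sides:
\[
\|u_t\|_{L^2}^2+\int_0^t\|u_s\|_{H^1}^2\,ds+\int_{Q_t}\big(1+\alpha ue^{\alpha u}\big)m=\|\eta\|_{L^2}^2+\int_{Q_t}m\le B.
\]
From $e^{-r}\ge1-r$ we get $1+re^r\ge e^r>0$, which gives the first three bounds. The last follows from $Kg_K(r)\le1+re^r$. This inequality holds for $r\le K$ because $g_K(r)=0$, and for $r>K$ because $g_K(r)\le e^r$.
\end{proof}

We now compare two solutions. Put
\[
\Theta(r)\coloneqq\sqrt{1+r^2}-1,\qquad\theta(r)\coloneqq\Theta'(r)=\frac r{\sqrt{1+r^2}}.
\]
Then $\theta(r)$ has the sign of $r$, $|\theta(r)|\le\min(1,|r|)$ and $0\le\theta'\le1$.

\begin{prop}\label{prop:cauchy}
Let $u$ solve \eqref{eq:det}, and let $v$ solve \eqref{eq:det} with $n$ in place of $m$. Let $B\ge\|\eta\|_{L^2}^2+\max\{\int_{Q_T}m,\int_{Q_T}n\}$. Then, for every $K>0$,
\begin{equation}\label{eq:cauchy}
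\sup_{t\le T}\int_\Lambda\Theta(u_t-v_t)\,dx\le\frac{\alpha_0B}K+\alpha_0(1+\alpha_0)\sqrt{|\nu|B}\;e^K\|m-n\|_{\cH}.
\end{equation}
\end{prop}
\begin{proof}
Put $z\coloneqq u-v$, subtract the two equations and test against $\theta(z)$. The operator $1-\Delta$ contributes the integral of $z\theta(z)+\theta'(z)|\nabla z|^2\ge0$, and $z_0=0$. Hence
\[
2\int_\Lambda\Theta(z_t)\,dx\le-\int_{Q_t}\alpha\theta(z)\big(e^{\alpha u}m-e^{\alpha v}n\big)=I_1+I_2+I_3,
\]
where
\begin{align*}
I_1&\coloneqq-\int_{Q_t}\alpha\theta(z)\big(f_K(\alpha u)-f_K(\alpha v)\big)m,\\
I_2&\coloneqq-\int_{Q_t}\alpha\theta(z)\big(g_K(\alpha u)\,m-g_K(\alpha v)\,n\big),\\
I_3&\coloneqq-\int_{Q_t}\alpha\theta(z)f_K(\alpha v)\,(m-n).
\end{align*}
Whatever the sign of $\alpha$, both $\alpha\theta(z)$ and $f_K(\alpha u)-f_K(\alpha v)$ are nonnegative where $\alpha z\ge0$ and nonpositive where $\alpha z\le0$. So $I_1\le0$. Since $|\theta|\le1$, Lemma \ref{lem:energy} gives $I_2\le2\alpha_0B/K$. Finally, by the product and chain rules,
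\[
\|\theta(z_s)f_K(\alpha v_s)\|_{H^1}\le e^K\big(\|z_s\|_{H^1}+\alpha_0\|v_s\|_{H^1}\big).
\]
By Lemma \ref{lem:energy}, the $L^2(0,T)$-norm of the right-hand side is at most $e^K(2+\alpha_0)\sqrt B$. The duality of $H^1$ and $H^{-1}$ and the Cauchy--Schwarz inequality in $(\alpha,s)$ therefore yield
\[
I_3\le\alpha_0(2+\alpha_0)\sqrt{|\nu|B}\;e^K\|m-n\|_{\cH}.
\]
Adding the three bounds proves \eqref{eq:cauchy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Lemma \ref{lem:exist} gives the existence and uniqueness of $\Phi^N$. It suffices to prove convergence for fixed $T$ and $\beta\in(0,1)$. Fix a sample point at which \eqref{eq:convX} holds and $\cX^N$ converges in $\cH$. Pairing with the constant function $1$ shows that $\int_{Q_T}\cX^N\le2\pi\sqrt{T|\nu|}\,\|\cX^N\|_{\cH}$, so
\begin{equation}\label{eq:B}
B\coloneqq\|\eta\|_{L^2}^2+\sup_N\int_{Q_T}\cX^N<\infty.
\end{equation}
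By Proposition \ref{prop:cauchy},
\[
\limsup_{N,N'\to\infty}\ \sup_{t\le T}\int_\Lambda\Theta\big(Y^N_t-Y^{N'}_t\big)\,dx\le\frac{\alpha_0B}K
\]
for every $K>0$, so the left-hand side is zero. The identity $r^2=\Theta(r)^2+2\Theta(r)$ gives $|r|\le\Theta(r)+\sqrt{2\Theta(r)}$. Together with the Cauchy--Schwarz inequality, this shows that $(Y^N)$ is Cauchy in $C([0,T];L^1)$. It is bounded in $C([0,T];L^2)$ by Lemma \ref{lem:energy}, hence Cauchy in $C([0,T];L^p)$ for all $p\in[1,2)$ by H\"older's inequality. For $p=2/(1+\beta)$ we have the Sobolev embedding $L^p\subset H^{-\beta}$. Thus $Y^N$ converges in $C([0,T];H^{-\beta})$, and by \eqref{eq:convX} so does $\Phi^N=P_NX+Y^N$.
\end{proof}

\section{The stochastic estimate}\label{sec:stoch}
\begin{proof}[Proof of Lemma \ref{lem:wick}]
We show that $(\cX^N)$ is an $L^2$-bounded martingale in $\cH$. Since $\E[\cX^{\alpha,N}_t(x)\cX^{\alpha,N}_t(y)]=e^{\alpha^2G_N(x-y)}$,
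\[
\E\|\cX^{\alpha,N}_t\|_{H^{-1}}^2=4\pi^2\int_\Lambda Ge^{\alpha^2G_N}\,dx=4\pi^2\sum_{k=0}^\infty\frac{\alpha^{2k}}{k!}\int_\Lambda G\,G_N^k\,dx.
\]
With $a_l\coloneqq(1+|l|^2)^{-1}$, we have
\[
\int_\Lambda G\,G_N^k\,dx=\frac1{(4\pi^2)^k}\sum_{|l_1|,\dots,|l_k|\le r_N}a_{l_1}\cdots a_{l_k}\,a_{l_1+\dots+l_k}.
\]
This quantity is nonnegative and nondecreasing in $N$. Its limit is $\int_\Lambda G^{k+1}dx$, because $G_N\to G$ in $L^{k+1}$. Consequently
\[
\sup_N\E\|\cX^N\|_{\cH}^2\le4\pi^2T|\nu|\int_\Lambda Ge^{\alpha_0^2G}\,dx,
\]
which is finite by \eqref{eq:green}, since $\alpha_0^2/(2\pi)<2$.

Let $\mathcal F_N$ be the $\sigma$-field generated by the process $P_NX$. The random variable $(P_{N+1}-P_N)X_t(x)$ is independent of $\mathcal F_N$, and is centered Gaussian with variance $C_{N+1}-C_N$. So $\cX^{\alpha,N}_t(x)$ is an $(\mathcal F_N)$-martingale for each $(\alpha,t,x)$, and by Fubini's theorem $(\cX^N)$ is an $\cH$-valued martingale. Its increments are orthogonal, so Doob's inequality for the submartingale $\|\cX^{N'}-\cX^N\|_{\cH}$, $N'\ge N$, gives
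\[
\E\sup_{N'\ge N}\|\cX^{N'}-\cX^N\|_{\cH}^2\le4\Big(\sup_{N'}\E\|\cX^{N'}\|_{\cH}^2-\E\|\cX^N\|_{\cH}^2\Big)\xrightarrow[N\to\infty]{}0.
\]
The diameter of $\{\cX^{N'}:N'\ge N\}$ is nonincreasing in $N$, so it tends to zero almost surely.
\end{proof}

The proof of Theorem \ref{thm1} is now complete.

\section{A remark on the limit equation}\label{sec:limit}
We keep the sample point and the constant $B$ of \eqref{eq:B}. The first task is to give a meaning to the product in \eqref{eq:limit}; compare \cite[Lemma 3.1]{CH26}. For almost every $(\alpha,t)$, the distribution $\cX^\alpha_t$ is a limit in $H^{-1}$ of positive functions. Therefore
\begin{equation}\label{eq:pos}
|\langle\cX^\alpha_t,g\rangle|\le\langle\cX^\alpha_t,h\rangle\qquad\text{whenever }g,h\in H^1\text{ and }|g|\le h.
\end{equation}
For $u\in L^1([0,T];H^1)$ and $\varphi$ in the algebra $H^1\cap L^\infty$, define for almost every $t$
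\[
D^K_t(u)\coloneqq\int\langle\cX^\alpha_t,f_K(\alpha u_t)\rangle\,\nu(d\alpha),\qquad F^K_t(u;\varphi)\coloneqq\int\alpha\langle\cX^\alpha_t,f_K(\alpha u_t)\varphi\rangle\,\nu(d\alpha).
\]
By \eqref{eq:pos}, $D^K_t(u)$ increases with $K$ to some $D_t(u)\in[0,\infty]$, and for $L\ge K$,
\[
|F^K_t(u;\varphi)|\le\alpha_0\|\varphi\|_{L^\infty}D_t(u),\qquad|F^L_t(u;\varphi)-F^K_t(u;\varphi)|\le\alpha_0\|\varphi\|_{L^\infty}\big(D^L_t(u)-D^K_t(u)\big).
\]
Hence, if $D_t(u)<\infty$, the limit $F_t(u;\varphi)\coloneqq\lim_{K\to\infty}F^K_t(u;\varphi)$ exists, uniformly in $\varphi$ with $\|\varphi\|_{L^\infty}\le1$.

\begin{defi}\label{def:sol}
A solution of \eqref{eq:limit} is a function $u\in C([0,T];H^{-1})\cap L^1([0,T];H^1)$ such that $\int_0^TD_t(u)\,dt<\infty$ and, for all $t\le T$ and $\varphi\in C^\infty(\Lambda)$,
\begin{equation}\label{eq:weak}
2\langle u_t-\eta,\varphi\rangle+\int_0^t\langle u_s,(1-\Delta)\varphi\rangle\,ds+\int_0^tF_s(u;\varphi)\,ds=0.
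\end{equation}
\end{defi}

When $u_t$ and $\varphi$ are continuous, $F_t(u;\varphi)$ is the ordinary integral of $\alpha e^{\alpha u_t}\varphi$ against the measure $\cX^\alpha_t(dx)\,\nu(d\alpha)$. The mild solutions of \cite{KN25} lie in $C([0,T];H^{-\beta})\cap L^1([0,T];H^1\cap C(\Lambda))$ and satisfy $e^{\alpha_0|u|}\in L^2([0,T];C(\Lambda))$. They are thus solutions in the above sense.

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Existence.} We know that $Y^N\to Y$ in $C([0,T];L^1\cap H^{-1})$, and Lemma \ref{lem:energy} shows that $Y\in L^2([0,T];H^1)$. Fix $K>0$ and $\varphi\in C^\infty(\Lambda)$. The functions $f_K(\alpha Y^N)\varphi$ are bounded in $L^2(\nu\otimes dt;H^1)$ and converge to $f_K(\alpha Y)\varphi$ in $L^1(Q_T)$. Hence they converge weakly in the former space. Since $\cX^N\to\cX$ strongly in $\cH$,
\[
\int_{Q_T}f_K(\alpha Y^N)\cX^N\to\int_0^TD^K_s(Y)\,ds,\qquad\int_{Q_t}\alpha f_K(\alpha Y^N)\varphi\,\cX^N\to\int_0^tF^K_s(Y;\varphi)\,ds.
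\]
The first limit is at most $B$ by Lemma \ref{lem:energy}, so $\int_0^TD_s(Y)\,ds\le B$ by monotone convergence. Now test the equation for $Y^N$ against $\varphi$, bound the term containing $g_K$ by Lemma \ref{lem:energy}, and let $N\to\infty$. This gives
\[
\left|2\langle Y_t-\eta,\varphi\rangle+\int_0^t\langle Y_s,(1-\Delta)\varphi\rangle\,ds+\int_0^tF^K_s(Y;\varphi)\,ds\right|\le\frac{\alpha_0B}K\|\varphi\|_{L^\infty}.
\]
Letting $K\to\infty$ yields \eqref{eq:weak}, by dominated convergence.

\emph{Uniqueness.} We follow the idea of \cite[Lemma 3.2]{KN25}. Let $u$ and $v$ be solutions, and put $z\coloneqq u-v$ and $z^\epsilon\coloneqq e^{\epsilon\Delta}z$. Taking for $\varphi$ in \eqref{eq:weak} the heat kernel centered at $x$ shows that $z^\epsilon_t(x)$ is absolutely continuous in $t$, with $z^\epsilon_0=0$. We multiply the resulting equation by $\theta(z^\epsilon)$ and integrate, as in Proposition \ref{prop:cauchy}, to get
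\begin{equation}\label{eq:uniq}
2\int_\Lambda\Theta(z^\epsilon_t)\,dx\le-\int_0^t\big(F_s(u;\varphi^\epsilon_s)-F_s(v;\varphi^\epsilon_s)\big)\,ds,\qquad\varphi^\epsilon_s\coloneqq e^{\epsilon\Delta}\theta(z^\epsilon_s).
\end{equation}
For almost every $s$ we have $|\varphi^\epsilon_s|\le1$, $\|\varphi^\epsilon_s\|_{H^1}\le\|z_s\|_{H^1}$, and $\varphi^\epsilon_s\to\theta(z_s)$ in $L^2$ as $\epsilon\to0$. So $f_K(\alpha u_s)\varphi^\epsilon_s$ is bounded in $H^1$, uniformly in $\alpha$ and $\epsilon$, and converges weakly there. It follows that $F^K_s(u;\varphi^\epsilon_s)\to F^K_s(u;\theta(z_s))$ for each $K$. The same holds for $F_s$, because the limit in $K$ is uniform, and likewise for $v$. The integrand in \eqref{eq:uniq} is dominated by $\alpha_0(D_s(u)+D_s(v))$. Thus, for almost every $t$,
\[
2\int_\Lambda\Theta(z_t)\,dx\le-\int_0^t\lim_{K\to\infty}\int\Big\langle\cX^\alpha_s,\ \alpha\theta(z_s)\big(f_K(\alpha u_s)-f_K(\alpha v_s)\big)\Big\rangle\,\nu(d\alpha)\,ds.
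\]
The function paired with $\cX^\alpha_s$ is nonnegative, so the right-hand side is at most zero by \eqref{eq:pos}. Hence $z_t=0$ for almost every $t$, and for all $t$ by continuity.
\end{proof}

\end{document}
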